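\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Limiting flocks without density bounds]{On the Distribution of Limiting Flocks: A Short Proof Without Density Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Leslie and Shvydkoy estimated the $L^1$ distance from the density of a 1D Euler alignment flock to the uniform distribution in terms of the conserved quantity $e=u'+\cL_\psi\rho$. We derive all of their estimates, for Lipschitz, singular geometric, and topological kernels, from one inequality with a short proof. The argument needs no pointwise bound on the density and treats all the kernels at once. The resulting estimate holds at every time, is linear in $\|e_0/\rho_0\|_{L^\infty}$, and requires no smallness of the data.
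\end{abstract}

\maketitle

\section{Introduction}

This note concerns the density of solutions to the Euler alignment system on $\T=\R/2\pi\Z$,
\begin{gather}
\rho_t+(\rho u)'=0, \label{e:rho}\\
u_t+uu'=\cL_\psi(\rho u)-u\cL_\psi\rho, \label{e:u}
\end{gather}
where a prime stands for $\partial_x$, the communication kernel $\psi$ is nonnegative, and
\[
\cL_\psi g(x)=\int_\T\psi(x,y)\,(g(y)-g(x))\,\dd y .
\]
The system is the hydrodynamic counterpart of the Cucker--Smale model \cite{CS,HT}. Its regularity theory can be found in \cite{TT,CCTT} for bounded kernels, in \cite{DKRT,ST2} for singular ones, and in \cite{STtopo} for topological ones. When communication is global, the density is known to settle into a traveling wave \cite{ST2}, but the profile of the wave is not given by any simple rule. One may then ask how far $\rho$ can stay from its mean $\brho=M_0/2\pi$, where $M_0>0$ is the conserved mass.

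Leslie and Shvydkoy \cite{LS} answered this question, including for local kernels, by means of the conservation law
\begin{equation}\label{e:e}
e_t+(ue)'=0,\qquad e=u'+\cL_\psi\rho,
\end{equation}
see \cite{TT,CCTT,STtopo}. They showed that $\limsup_{t\to\infty}\|\rho(t)-\brho\|_{L^1}$ is controlled by
\[
Q=\|q_0\|_{L^\infty},\qquad q_0=e_0/\rho_0 .
\]
Their proof uses the relative entropy to reduce the problem to a large-time bound on $\|\rho(t)\|_{L^\infty}$. That bound is obtained by a maximum principle argument, carried out separately for Lipschitz kernels and for three ranges of topological kernels, and it is the source of their smallness conditions. Shvydkoy and Teolis \cite{STe} adapted the entropy method to a model with adaptive communication strength, with an estimate of similar form. Lear \cite{Lear} obtained $L^p$ estimates for unidirectional flocks with global kernels, using pointwise control of the density. Our purpose is to show that the results of \cite{LS} need no such control.

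We work with the two classes of kernels from \cite{LS}. Fix $\lambda>0$ and $0<R_0\le\pi$, and let $|x-y|$ be the distance on $\T$.
\begin{itemize}
\item \emph{Lipschitz kernels}: $\psi=\psi(x-y)$ is Lipschitz and
\begin{equation}\label{e:Lip}
\psi(z)\ge\lambda\quad\text{for } |z|<R_0 .
\end{equation}
For this class we set $\tau=0$ in all formulas.
\item \emph{Topological kernels}: for some $0<\alpha<2$ and $\tau\ge0$,
\begin{equation}\label{e:topo}
\psi(x,y,t)=\frac{h(x-y)}{|x-y|^{1+\alpha-\tau}\,\dd(x,y,t)^\tau},\qquad
\dd(x,y,t)=\Big|\int_x^y\rho(\xi,t)\,\dd\xi\Big|,
\end{equation}
where $h\ge 0$ is even and bounded, $h(z)\ge\lambda$ for $|z|<R_0$, and the integral runs over the shorter arc. Here $\cL_\psi$ is a principal value, and $\rho>0$ if $\tau>0$. The case $\tau=0$ gives the singular geometric kernels.
\end{itemize}
If $\rho_0$ vanishes somewhere, $Q$ denotes the least constant such that $|e_0|\le Q\rho_0$. We assume $Q<\infty$.

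Our main result is the following.

\begin{theorem}\label{t:main}
Let $(\rho,u)$ be a smooth solution of \eqref{e:rho}--\eqref{e:u} with a kernel of either class. There is a constant $c_0>0$, depending only on $R_0$ for Lipschitz kernels and only on $R_0,\alpha,\tau$ for topological kernels, such that with $\kappa=c_0\lambda M_0^{-\tau}$ one has
\begin{equation}\label{e:main}
\|\rho(t)-\brho\|_{L^1}\le 2\sqrt{\pi}\,\|\rho_0-\brho\|_{L^2}\exp\Big(-\frac{\kappa\brho}{8}\,t\Big)+\frac{3M_0Q}{\kappa}
\end{equation}
for as long as the solution exists.
\end{theorem}

The constant $c_0$ is given explicitly in Section \ref{s:diss}. Theorems 1.1, 1.2 and 1.3 of \cite{LS} follow at once. We list them in that order.

\begin{corollary}\label{c:LS}
Suppose that the solution is global.
\begin{enumerate}
\item[(i)] If $e_0=0$, then
\[
\|\rho(t)-\brho\|_{L^1}\le2\sqrt\pi\,\|\rho_0\|_{L^2}\exp(-\lambda c_2t),\qquad c_2=\frac{c_0M_0^{1-\tau}}{16\pi}.
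\]
\item[(ii)] If $\psi$ is Lipschitz and $Q<\|\psi\|_{L^1}$, then
\[
\limsup_{t\to\infty}\|\rho(t)-\brho\|_{L^1}\le\frac{M_0Q\|\psi\|_{L^\infty}}{\lambda c(R_0)(\|\psi\|_{L^1}-Q)} .
\]
\item[(iii)] Let $\psi$ be topological, and put $B=R_0^{\tau-\alpha}+(\alpha-\tau)\lambda^{-1}M_0^\tau Q$. If $\tau>\alpha$, assume that $Q<\lambda M_0^{-\tau}R_0^{\tau-\alpha}/(\tau-\alpha)$, that is, $B>0$. Then
\[
\limsup_{t\to\infty}\|\rho(t)-\brho\|_{L^1}\le c(R_0,\alpha,\tau)\,\lambda^{-1}M_0^{1+\tau}Q\,F,
\]
where
\[
F=\begin{cases}
B^{1/(\alpha-\tau)}, & \tau<1+\alpha,\ \tau\ne\alpha,\\
\exp(1+\lambda^{-1}M_0^\tau Q), & \tau=\alpha,\\
B^{\alpha-\tau}, & \tau\ge1+\alpha.
\end{cases}
\]
\end{enumerate}
\end{corollary}

Theorem \ref{t:main} shows that the smallness conditions in (ii) and (iii) can be dropped, along with the factors $\|\psi\|_{L^\infty}/(\|\psi\|_{L^1}-Q)$ and $F$. The rate in (i) is also independent of $\|\rho_0\|_{L^\infty}$ for every $\tau$, whereas \cite{LS} gives this for $\tau\le1+\alpha$.

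The choice of the entropy, its balance law, its comparison with the $L^1$ and $L^2$ norms, and the use of Fourier series to bound the dissipation all come from \cite{LS}. We depart from that paper in two places. First, we estimate the source term in the entropy balance in $L^2$, where the dissipation absorbs it if $Q$ is small compared to $\kappa$. For all other $Q$, \eqref{e:main} follows from conservation of mass. Second, we use the kernel only on an annulus away from the diagonal, where the mass alone bounds it from below. These two observations remove both uses of $\|\rho\|_{L^\infty}$ in \cite{LS}.

\begin{remark}
For even convolution kernels, the last term in \eqref{e:main} has the right order. Indeed, $u=0$, $\rho=\brho(1+a\cos x)$ is a steady solution for $0<a\le\frac12$. It has $e=-a\gamma\brho\cos x$ with $\gamma=\int_\T\psi(z)(1-\cos z)\,\dd z$. Hence $Q\le2a\gamma$, and
\[
\|\rho-\brho\|_{L^1}=4a\brho\ge \frac{M_0Q}{\pi\gamma}.
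\]
For a kernel of fixed shape, $\gamma$ is proportional to the strength $\lambda$.
\end{remark}

\section{Proofs of the results}

Throughout, $f=\rho-\brho$. Since $f$ has mean zero,
\begin{equation}\label{e:pyth}
\|\rho\|_{L^2}^2=\|f\|_{L^2}^2+M_0\brho .
\end{equation}

\subsection{Two standard facts}
The first is the law \eqref{e:e}, whose verification we include for completeness. For both classes, $\psi(x,x+z,t)=\Psi(z,m)$ with $m=\int_x^{x+z}\rho$. We have
\[
m'=\rho(x+z)-\rho(x),\qquad m_t=-[(\rho u)(x+z)-(\rho u)(x)],
\]
and the chain rule gives $(\Psi m')_t=(\Psi m_t)'$ for each $z\neq0$. Integrating over $\delta<|z|<\pi$ and letting $\delta\to0$, we get $(\cL_\psi\rho)_t+(\cL_\psi(\rho u))'=0$ in the sense of distributions. Adding the $x$-derivative of \eqref{e:u}, written as $u_t+ue=\cL_\psi(\rho u)$, yields \eqref{e:e}.

The second is the Csisz\'ar--Kullback inequality \cite{Cs,Ku}: any two probability densities satisfy $\|p_1-p_2\|_{L^1}^2\le2\int p_1\log(p_1/p_2)$. Define the relative entropy
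\[
\cH=\int_\T\rho\log\frac{\rho}{\brho}\,\dd x .
\]
Taking $p_1=\rho/M_0$ and $p_2=1/2\pi$ gives the first bound below, and $\log s\le s-1$ gives the second:
\begin{equation}\label{e:CK}
\|f\|_{L^1}^2\le2M_0\cH,\qquad \brho\,\cH\le\int_\T\rho f\,\dd x=\|f\|_{L^2}^2 .
\end{equation}

\subsection{The entropy balance}
Let $X(\cdot,t)$ be the flow of $u$. By \eqref{e:rho} and \eqref{e:e}, we have $\rho(X,t)X'=\rho_0$ and $e(X,t)X'=e_0$. Therefore
\begin{equation}\label{e:Q}
|e|\le Q\rho\quad\text{at all times},
\end{equation}
and $\cH(t)=\cH(0)-\int_\T\rho_0\log X'\,\dd x$. Since $\partial_t\log X'=u'(X,t)$, it follows that
\[
\dot\cH=-\int_\T\rho u'\,\dd x=-\int_\T fu'\,\dd x .
\]
Substituting $u'=e-\cL_\psi f$, we obtain
\begin{equation}\label{e:balance}
\dot\cH=-\int_\T fe\,\dd x-D,\qquad
D=-\int_\T f\cL_\psi f\,\dd x=\frac12\int_{\T^2}\psi(x,y)|f(x)-f(y)|^2\,\dd x\,\dd y .
\end{equation}
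The last equality holds because $\psi$ is either symmetric or an integrable convolution kernel.

\subsection{A lower bound on the dissipation}\label{s:diss}
Because $\dd(x,y,t)\le M_0$, kernels of both classes satisfy
\begin{equation}\label{e:annulus}
\psi\ge b\lambda M_0^{-\tau}\quad\text{whenever } R_0/2<|x-y|<R_0,
\end{equation}
with $b=1$ for \eqref{e:Lip} and $b=R_0^{\tau-1-\alpha}\min\{1,2^{1+\alpha-\tau}\}$ for \eqref{e:topo}. We set
\[
c_0=b\,\big(R_0-4\sin(R_0/4)\big)>0,\qquad \kappa=c_0\lambda M_0^{-\tau}.
\]

\begin{lemma}\label{l:gap}
At every time, $D\ge\kappa\|f\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Write $f=\sum_{k\ne0}f_k\exp(ikx)$. By \eqref{e:annulus} and Parseval's identity,
\[
D\ge b\lambda M_0^{-\tau}\int_{R_0/2}^{R_0}\|f(\cdot+z)-f\|_{L^2}^2\,\dd z
=b\lambda M_0^{-\tau}\sum_{k\ne0}2\pi|f_k|^2\int_{R_0/2}^{R_0}2(1-\cos kz)\,\dd z .
\]
The last integral equals $R_0-\frac4k\cos(3kR_0/4)\sin(kR_0/4)$. This is at least $R_0-4\sin(R_0/4)$, since $|\sin k\theta|\le|k||\sin\theta|$ for integer $k$.
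\end{proof}

\subsection{Closing the entropy estimate}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $Q\ge\frac23\kappa$, then $\|f\|_{L^1}\le2M_0\le3M_0Q/\kappa$ and we are done. So we may assume $Q<\frac23\kappa$, and in particular $Q^2/(2\kappa)\le\kappa/4$. Apply \eqref{e:Q} and Lemma \ref{l:gap} in \eqref{e:balance}, and then use Young's inequality, \eqref{e:pyth} and \eqref{e:CK}:
\begin{align*}
\dot\cH&\le Q\|\rho\|_{L^2}\|f\|_{L^2}-\kappa\|f\|_{L^2}^2\\
&\le\frac{Q^2}{2\kappa}\big(\|f\|_{L^2}^2+M_0\brho\big)-\frac\kappa2\|f\|_{L^2}^2\\
&\le\frac{Q^2M_0\brho}{2\kappa}-\frac\kappa4\|f\|_{L^2}^2
\ \le\ -\frac{\kappa\brho}{4}\Big(\cH-\frac{2M_0Q^2}{\kappa^2}\Big).
\end{align*}
Hence $\cH(t)\le\cH(0)\exp(-\kappa\brho t/4)+2M_0Q^2/\kappa^2$. Multiplying by $2M_0=4\pi\brho$ and using both parts of \eqref{e:CK}, we find
\[
\|f(t)\|_{L^1}^2\le4\pi\|f(0)\|_{L^2}^2\exp\Big(-\frac{\kappa\brho}{4}\,t\Big)+\frac{4M_0^2Q^2}{\kappa^2}.
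\]
Taking square roots gives \eqref{e:main}.
\end{proof}

\subsection{Comparison with the earlier bounds}

\begin{proof}[Proof of Corollary \ref{c:LS}]
Part (i) is \eqref{e:main} with $Q=0$, since $\|\rho_0-\brho\|_{L^2}\le\|\rho_0\|_{L^2}$. For any $Q$, \eqref{e:main} gives
\[
\limsup_{t\to\infty}\|\rho(t)-\brho\|_{L^1}\le\frac{3}{c_0}\,\lambda^{-1}M_0^{1+\tau}Q,
\]
so it suffices to bound the extra factors in (ii) and (iii) from below. In (ii), we have $\|\psi\|_{L^\infty}/(\|\psi\|_{L^1}-Q)\ge1/2\pi$, and we may take $c(R_0)=c_0/6\pi$. In (iii), $F$ is increasing in $Q$ on the allowed range, so it is at least its value $F_0$ at $Q=0$. In the three cases, $F_0$ equals $R_0^{-1}$, $\exp(1)$ and $R_0^{-(\tau-\alpha)^2}$ respectively, and we may take $c(R_0,\alpha,\tau)=3/(c_0F_0)$.
\end{proof}

\end{document}
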